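\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\sk}[1]{[#1]_\times}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On the Global Convergence of the Multiplicative Extended Kalman Filter on $SO(3)$: False Lock, Divergence and a Remedy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The multiplicative extended Kalman filter (MEKF) is the standard algorithm for estimating attitude and gyro bias from vector measurements. It is known to converge almost globally if its bias states are removed or its gains are frozen. We settle the question for the full filter: it is not almost globally convergent, for any tuning. For all reference vectors, noise weights and initial covariances, there is a coning motion under which the filter, fed with exact data, has an exponentially stable periodic solution with wrong attitude and wrong bias. The same holds for its invariant and minimum-energy variants. With two references and isotropic gyro noise, the steady attitude error can be any angle below $180^\circ$. Limiting the speed of the body does not help. For generic configurations of three or more references, small and arbitrarily slow motions drive the bias estimate to infinity from an open set of initial conditions. For some configurations a uniform rotation does so. Finally, we give a filter with the same state and linearization as the MEKF that converges exponentially from every bias error and every attitude error below $180^\circ$.
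\end{abstract}

\section{Introduction}

The attitude of a vehicle is usually estimated by combining a biased rate gyro with body-frame measurements of known directions. Two families of algorithms dominate. The first is built around the MEKF \cite{LMS,Markley03}, which computes its gains from a Riccati equation and is the usual choice in aerospace practice \cite{survey}. Its relatives include the invariant extended Kalman filter \cite{BB} and the geometric approximate minimum-energy (GAME) filter \cite{ZTM}. The second family consists of nonlinear observers on $SO(3)$, led by the complementary filter of Mahony \textit{et al.} \cite{Mahony}, which converges from almost every initial attitude and bias. Berkane and Tayebi \cite{BT} solved its bias-free error dynamics in Rodrigues coordinates and used state-dependent gains to improve its speed and robustness. Hybrid observers \cite{BAT} and observers evolving outside $SO(3)$ \cite{CL} converge globally.

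The main argument for the second family is that the first has no comparable guarantee. Whether this reflects a missing proof or an actual defect has, to our knowledge, not been decided. The closest result is due to Jensen \cite{Jensen}, who established almost global stability of the MEKF without bias states and of the MEKF with constant gains. He pointed out that the full filter escapes his argument because its integral gain need not be positive definite. The stability results for invariant filters and Riccati observers \cite{BB,HS}, including the recent treatment of gyro bias in \cite{Melis}, are local. The exogenous filter of \cite{MXKF} is global, but it takes its linearization point from a second observer.

This paper shows that the defect is real. First, we prove that every tuning of the MEKF, of its invariant version and of the GAME filter admits a stable spurious solution under a classical coning motion (Theorem~\ref{th:lock}). We borrow the name \emph{false lock} from phase-locked loops \cite{Gardner}. Second, we prove that the bias estimate can diverge under arbitrarily slow motion, at a rate given by the integral of an explicit one-form on the sphere (Theorem~\ref{th:div}). Both failures occur with exact measurements and a fully observable system, and both attract open sets of initial conditions. Third, we show that the Rodrigues coordinates of \cite{BT} remove both failures without enlarging the filter (Theorem~\ref{th:fix}). Our main tool is averaging, which Ljung \cite{Ljung} used to expose failures of the extended Kalman filter in parameter estimation.

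\section{Background and preliminaries}

We write $e_1,e_2,e_3$ for the standard basis of $\mathbb R^3$, $\mathbb S^2$ for the unit sphere, and $\sk{x}y=x\times y$. The norm $\|\cdot\|$ is the Euclidean or induced norm. The extreme eigenvalues of a symmetric matrix $M$ are $\lambda_{\min}^M$ and $\lambda_{\max}^M$. If $G\in SO(3)$ has angle $\theta$ and axis $v$, let $|G|_I=\sin(\theta/2)$. For $|G|_I<1$, let $\mathcal Z(G)=\tan(\theta/2)v$ be its Rodrigues vector. With $\zeta=2\mathcal Z(G)$,
\begin{equation}\label{rod}
\dot G=G\sk{x}+\sk{x'}G\ \Longrightarrow\ \dot\zeta=D(\zeta)x+D(\zeta)^\top x',\qquad D(\zeta):=I+\tfrac12\sk{\zeta}+\tfrac14\zeta\zeta^\top ,
\end{equation}
and $D(\zeta)^{-1}=(I-\frac12\sk\zeta)/(1+\frac14\|\zeta\|^2)$.

We use three standard lemmas. Their proofs are recalled in Appendix~\ref{app:lem}.

\begin{lemma}\label{lem:ric}
Let $\cQ\succ0$ and $\mathcal W\succeq0$, with $(\cF,\mathcal W)$ observable. The equation $\dot\cP=\cF\cP+\cP\cF^\top+\cQ-\cP\mathcal W\cP$ has a unique positive definite equilibrium $\cP_*$. It depends smoothly on the data, has a Hurwitz linearization, and attracts all positive definite solutions. Moreover, $\cF-\cP_*\mathcal W'$ is Hurwitz for every symmetric $\mathcal W'$ with $2\mathcal W'\succeq\mathcal W$.
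\end{lemma}

\begin{lemma}\label{lem:avg}
Consider $\dot x=\varphi(\Omega t,x)$ on a manifold, with $\varphi$ smooth and $2\pi$-periodic in its first argument. Suppose that the averaged system has an equilibrium $x_*$ with Hurwitz linearization, and let $\mathcal O$ be a compact subset of its basin. Then, for all large $\Omega$, there is an exponentially stable $2\pi/\Omega$-periodic solution within $O(1/\Omega)$ of $x_*$. It attracts every solution with $x(0)\in\mathcal O$.
\end{lemma}

\begin{lemma}\label{lem:slow}
Let $\varphi(z,m)$ be smooth. Let $z_*(m)$ be a smooth family of equilibria of $\dot z=\varphi(z,m)$ with Hurwitz linearizations, and let $\cA_*(m)$ be a smooth family of Hurwitz matrices. Given a compact set of parameters, there are $C,c,r,\varepsilon_1>0$ such that the following hold for every curve $m(t)$ in that set with $\|\dot m\|\le\varepsilon\le\varepsilon_1$.
\begin{itemize}
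\item[(i)] If $\|z(0)-z_*(m(0))\|\le r$, then $\|z(t)-z_*(m(t))\|\le Ce^{-ct}\|z(0)-z_*(m(0))\|+C\varepsilon$.
\item[(ii)] If $\|\cA(t)-\cA_*(m(t))\|\le\varepsilon_1$, the transition matrix of $\cA(t)$ from $s$ to $t\ge s$ has norm at most $Ce^{-c(t-s)}$.
\end{itemize}
\end{lemma}

\section{The attitude and bias estimation problem}

The attitude $R\in SO(3)$, the gyro output $\omega_y$ and the vector measurements $y_i$ satisfy
\begin{equation}\label{plant}
\dot R=R\sk\omega,\qquad \omega_y=\omega+b,\qquad y_i=R^\top r_i .
\end{equation}
The bias $b$ is constant and unknown. The finitely many references $r_i$ are constant, known and not all collinear. Given weights $\rho_i>0$ (the inverse noise intensities), put
\[
A=\sum_i\rho_ir_ir_i^\top,\qquad S=\tr(A)I-A\succ0 .
\]
We choose the inertial frame so that $A=\diag(a_1,a_2,a_3)$ and $S=\diag(s_1,s_2,s_3)$.

Let $\hat y_i=\hat R^\top r_i$ and $\sigma_b=\sum_i\rho_i\,y_i\times\hat y_i$. The continuous-time MEKF is
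\begin{equation}\label{mekf}
\left\{\begin{aligned}
\dot{\hat R}&=\hat R\sk{\omega_y-\hat b+P_a\sigma_b},\qquad \dot{\hat b}=P_c^\top\sigma_b,\\
\dot P&=FP+PF^\top+\diag(Q_a,Q_b)-P\,\diag(W_b,0)\,P,\\
P&=\begin{bmatrix}P_a&P_c\\P_c^\top&P_b\end{bmatrix},\qquad
F=\begin{bmatrix}-\sk{\omega_y-\hat b+\mu P_a\sigma_b}&-I\\0&0\end{bmatrix},
\end{aligned}\right.
\end{equation}
with $W_b=\hat R^\top S\hat R$ and $Q_a,Q_b,P(0)\succ0$. We call the gyro weights \emph{isotropic} if $Q_a=q_aI$ and $Q_b=q_bI$.

The parameter $\mu$ distinguishes the versions found in the literature:
\begin{itemize}
\item $\mu=0$ is the classical filter \cite[Table 4]{ZTM};
\item $\mu=\frac12$ is the filter of \cite{Jensen}, and corresponds to the first-order covariance reset of \cite{Mueller};
\item $\mu=1$ is the right-invariant filter with an additive body-frame bias error. For isotropic weights it is the observer of \cite{Melis} with full vector measurements.
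\end{itemize}
Up to sign conventions, the GAME filter \cite[Table 3]{ZTM} is \eqref{mekf} with $\mu=\frac12$ and
\begin{equation}\label{game}
W_b=\sum_i\rho_i\big(y_i^\top\hat y_iI-\tfrac12(y_i\hat y_i^\top+\hat y_iy_i^\top)\big).
\end{equation}

Let $\tilde R=\hat RR^\top$ and $\beta=b-\hat b$ be the estimation errors.

\begin{definition}
For a given motion and tuning, including $P(0)$, the filter is almost globally convergent if $(\tilde R,\beta)\to(I,0)$ for Lebesgue-almost every $(\hat R(0),\hat b(0))$.
\end{definition}

It is convenient to work in the inertial frame. For $G\in\mathbb R^{3\times3}$ define the linear maps
\[
\varsigma(G)=\sum_i\rho_i(Gr_i)\times r_i,\qquad \mathcal H(G)=\tr(GA)I-\tfrac12(GA+AG^\top).
\]
If $G$ is diagonal, then $\varsigma(G)=0$ and $\varsigma(\sk{x}G)=-\mathcal H(G)x$. Set $\nu=1-\mu$, $X=\hat RP_a\hat R^\top$, $K=-\hat RP_c$, $Y=P_b$ and $\sigma=\hat R\sigma_b=\varsigma(\tilde R)$. Then \eqref{plant}--\eqref{mekf} become
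\begin{gather}
\dot{\hat R}=\hat R\sk{\omega+\beta}+\sk{X\sigma}\hat R,\qquad\dot\beta=K^\top\sigma,\label{err}\\
\dot\cP=\cF\cP+\cP\cF^\top+\diag(\hat RQ_a\hat R^\top,Q_b)-\cP\,\diag(W,0)\,\cP,\quad
\cP=\begin{bmatrix}X&K\\K^\top&Y\end{bmatrix},\ \cF=\begin{bmatrix}\nu\sk{X\sigma}&\hat R\\0&0\end{bmatrix}.\label{ric}
\end{gather}
Here $W=S$ for the MEKF and $W=\mathcal H(\tilde R)$ for the weight \eqref{game}.

The complementary filter is \eqref{err} with $X=k_PI$ and $K=k_I\hat R$. For that choice, $\tr(A(I-\tilde R))+\|\beta\|^2/(2k_I)$ has derivative $-k_P\|\sigma\|^2$. In \eqref{ric}, by contrast, $K$ is a low-pass filtered version of $\hat RY$. Both failures below come from this filtering.

\section{False lock under coning motion}

The classical coning motion with cone angle $\phi$ is
\[
\cC_\phi(\tau)=e^{\tau\sk{e_3}}\,e^{\phi\sk{e_1}}\,e^{-\tau\sk{e_3}} .
\]
It is a rotation by the constant angle $\phi$ about an axis that turns in the plane $e_3^\perp$. That coning produces a mean gyro output without a net rotation is classical \cite{GR}. We use the fact that the cone angles $\phi$ and $\pi-\phi$ give gyro outputs which differ by an exactly constant vector.

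\begin{theorem}\label{th:lock}
Order the axes so that $a_1\ge a_2\ge a_3$. Consider \eqref{mekf} with any $Q_a,Q_b,P(0)\succ0$, any $\mu\in\mathbb R$, and either choice of $W_b$. Fix $\theta\in(0,\pi/3]$. If the gyro weights are isotropic, or if $W_b$ is given by \eqref{game}, then $\theta$ may be any angle in $(0,\theta_*)$, where
\[
\theta_*=\arccos\frac{-a_2}{a_2+2a_3}\in\big[\arccos(-\tfrac13),\,\pi\big].
\]
Let $R(t)=\cC_{(\pi-\theta)/2}(\Omega t)$. Then, for all large $\Omega$, the filter has an exponentially stable $2\pi/\Omega$-periodic solution along which
\[
\tilde R(t)=\cC_\theta(\Omega t)+O(1/\Omega),\qquad \hat b(t)-b=2\Omega\sin(\theta/2)\,e_3+O(1/\Omega).
\]
For the given $P(0)$, this solution attracts a nonempty open set of initial estimates $(\hat R(0),\hat b(0))$. In particular, no tuning makes the filter almost globally convergent for all bounded motions.
\end{theorem}

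\begin{proof}
Direct computation gives $\cC_\phi\cC_{\phi'}=\cC_{\phi+\phi'}$ and
\[
\cC_\phi^\top\frac{d\cC_\phi}{d\tau}=\sk{\sin\phi\,(-\sin\tau,\cos\tau,0)^\top+(\cos\phi-1)e_3},\qquad
\frac1{2\pi}\int_0^{2\pi}\cC_\phi\,d\tau=\diag\big(\cos^2\tfrac\phi2,\cos^2\tfrac\phi2,\cos\phi\big).
\]
Let $\Phi=\cC_{(\pi+\theta)/2}$. The angles $(\pi\pm\theta)/2$ have the same sine. Hence the angular velocity of $\Phi(\Omega t)$ is $\omega(t)+\beta_0$, where $\beta_0=-2\Omega\sin(\theta/2)e_3$. Write $\hat R=E\,\Phi(\Omega t)$ and $\beta=\beta_0+\delta$. Then $\tilde R=E\,\cC_\theta(\Omega t)$, and \eqref{err} becomes
\[
\dot E=\sk{E\Phi\delta+X\sigma}E,\qquad\dot\delta=K^\top\sigma,\qquad\sigma=\varsigma(E\cC_\theta).
\]
These equations and \eqref{ric} involve $\Omega$ only through $\tau=\Omega t$, so we may average them.

Let $M$, $N$ and $\bar Q_a\succ0$ be the means of $\Phi$, $\cC_\theta$ and $\Phi Q_a\Phi^\top$. The matrices $M$ and $N$ are diagonal, and $M$ is invertible because $0<\theta<\pi$. The averaged system is
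\[
\dot E=\sk{EM\delta+X\bar\sigma}E,\qquad\dot\delta=K^\top\bar\sigma,\qquad\bar\sigma=\varsigma(EN),
\]
together with \eqref{ric}, in which $\sigma$, the block $\hat R$ of $\cF$, $\hat RQ_a\hat R^\top$ and $\mathcal H(\tilde R)$ are replaced by $\bar\sigma$, $EM$, $E\bar Q_aE^\top$ and $\mathcal H(EN)$.

Put $H=\mathcal H(N)=\diag(h_1,h_2,h_3)$. Its entries are
\[
2h_1=a_2+(a_2+2a_3)\cos\theta,\qquad 2h_2=a_1+(a_1+2a_3)\cos\theta,\qquad 2h_3=(a_1+a_2)(1+\cos\theta).
\]
Thus $H\succ0$ for $\theta<\theta_*$, and $2H\succeq S$ for $\theta\le\pi/3$.

Since $\varsigma(N)=0$, the set $\{E=I,\ \delta=0\}$ is invariant for the averaged system. On it, $\cP$ obeys the Riccati equation with constant data
\[
\cF_0=\begin{bmatrix}0&M\\0&0\end{bmatrix},\qquad\cQ=\diag(\bar Q_a,Q_b),\qquad\mathcal W=\diag(W_0,0),
\]
where $W_0=S$ for the MEKF and $W_0=H$ for \eqref{game}. The pair $(\cF_0,\mathcal W)$ is observable. By Lemma~\ref{lem:ric}, there is an equilibrium $(I,0,\cP_*)$ that attracts every point $(I,0,\cP)$ with $\cP\succ0$.

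The linearization at this equilibrium is block triangular, because a perturbation of $\cP$ enters the equations for $(E,\delta)$ only through its product with $\bar\sigma$. The $\cP$ block is Hurwitz by Lemma~\ref{lem:ric}. With $E=e^{\sk{x}}$, the $(x,\delta)$ block is
\begin{equation}\label{lin}
\cF_0-\cP_*\,\diag(H,0).
\end{equation}
By Lemma~\ref{lem:ric}, it is Hurwitz whenever $2H\succeq W_0$. This covers $\theta\le\pi/3$, and all $\theta<\theta_*$ for the weight \eqref{game}.

In the remaining case the gyro weights are isotropic and $W_0=S$. All the data are then diagonal, so $\cP_*$ splits into three $2\times2$ blocks with entries $X_j,K_j,Y_j$. They satisfy $M_jY_j=X_js_jK_j$, so $M_jK_j>0$. The characteristic polynomial of \eqref{lin} is the product of the polynomials $\lambda^2+X_jh_j\lambda+M_jK_jh_j$. These are Hurwitz because $h_j>0$.

The basin of $(I,0,\cP_*)$ is open, and $\cP(0)$ depends continuously on $\hat R(0)$ for fixed $P(0)$. The basin therefore contains the initial states given by a compact neighborhood of $(E,\delta)=(I,0)$. Lemma~\ref{lem:avg} completes the proof.
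\end{proof}

With two references, $a_3=0$ and $\theta_*=\pi$. Taking $\theta$ close to $\pi$ makes the cone angle small. The body then only vibrates about a fixed attitude, while a filter with isotropic gyro weights can settle almost upside down. At the other extreme, $\theta$ can be arbitrarily small. Any modification that acts only when the vector residuals exceed a threshold, such as a reset, therefore inherits a false lock. Since the lock is exponentially stable, it also survives small bounded measurement errors.

The rate $\Omega$ has to be large only relative to the filter bandwidth. Rescaling time by a factor $c$ replaces $(Q_a,Q_b)$ by $(c^2Q_a,c^4Q_b)$ and $(P_a,P_c,P_b)$ by $(cP_a,c^2P_c,c^3P_b)$. Hence every coning rate, however small, produces a false lock in a sufficiently narrow-band filter.

\section{Divergence under arbitrarily slow motion}

Theorem~\ref{th:lock} leaves open the possibility that a given filter converges when the body moves slowly enough. We now exclude this. In this section $W=S$, the gyro weights are isotropic, and $A\succ0$, that is, the references span $\mathbb R^3$.

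A large bias error $\beta=wu$, with $u\in\mathbb S^2$, makes $\hat R$ spin rapidly about $n=\hat Ru$. The filter then behaves like a Kalman filter with a single bias state along $n$. By Lemma~\ref{lem:ric}, for each $n\in\mathbb S^2$ the equations
\begin{equation}\label{are}
XSX=q_aI+nk^\top+kn^\top,\qquad XSk=pn,\qquad k^\top Sk=q_b
\end{equation}
have a unique solution $X(n),k(n),p(n)$ with $\left[\begin{smallmatrix}X&k\\k^\top&p\end{smallmatrix}\right]\succ0$, and it is smooth in $n$. For $X\succ0$ and $\dot n\perp n$, there is a unique $\sigma\perp n$ with $(X\sigma)\times n=\dot n$. We denote it by $\Xi(n,X)\dot n$ and define a one-form on $\mathbb S^2$ by
\begin{equation}\label{alpha}
\alpha_n(\dot n)=k(n)^\top\,\Xi(n,X(n))\,\dot n .
\end{equation}
Since $X(-n)=X(n)$ and $k(-n)=-k(n)$, the antipodal map changes the sign of $\alpha$.

Given a smooth $1$-periodic path $\Gamma:\mathbb R\to SO(3)$ and $u\in\mathbb S^2$, put
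\[
n_u(s)=\frac{A\Gamma(s)u}{\|A\Gamma(s)u\|},\qquad f(u)=\int_0^1\|A\Gamma(s)u\|\,ds,\qquad J(u)=\oint_{n_u}\alpha .
\]
The function $f$ is even and $J$ is odd. We will see that $u$ climbs the gradient of $f$, while $w$ gains about $J(u)$ per period. Since $J$ is odd, one of the two spin directions $\pm u$ gains as soon as $J(u)\ne0$.

\begin{theorem}\label{th:div}
Suppose that $J$ does not vanish at any global maximizer of $f$. Fix $\mu\in\mathbb R$ and $P(0)\succ0$, and let $R(t)=\Gamma(\varepsilon t)$. Then, for every sufficiently small $\varepsilon>0$, there is a nonempty open set of initial estimates $(\hat R(0),\hat b(0))$ for which
\[
\liminf_{t\to\infty}\frac{\|\hat b(t)\|}{t}>0,\qquad\limsup_{t\to\infty}|\tilde R(t)|_I=1 .
\]
\end{theorem}

\begin{proof}
By Sard's theorem, there is a regular value $f_0<\max f$ such that $J\neq0$ on $\{f\ge f_0\}$. The set $\mathcal U=\{f\ge f_0,\ J>0\}$ is compact and relatively open in $\{f\ge f_0\}$. By parity it contains a maximizer of $f$. Let $J_0=\min_{\mathcal U}J>0$.

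\emph{Step 1: coordinates for large bias errors.} Let $w=\|\beta\|$, $u=\beta/w$, $T=I-uu^\top$ and $n=\hat Ru$. Split the covariance blocks by
\[
\Pi=\frac{TYT}{w},\quad g=TYu,\quad p=u^\top Yu,\quad k=Ku,\quad K_\perp=KT,\quad Z=-\sk u\Pi,\quad L=K_\perp-\hat RZ .
\]
Then $Y=w\Pi+gu^\top+ug^\top+puu^\top$, $Lu=0$, $u^\top Z=0$ and $\sk uZ=\Pi$. Write $z=(n,X,k,p)$, $\ell=\left[\begin{smallmatrix}L\\g^\top\end{smallmatrix}\right]$, $F_\sigma=\nu\sk{X\sigma}$ and $v=K_\perp^\top\sigma$.

Equation \eqref{ric} gives $\dot K=(F_\sigma-XS)K+\hat RY$ and $\dot Y=q_bI-K^\top SK$. Hence, uniformly on sets where $(z,\ell,\Pi)$ is bounded,
\begin{equation}\label{exact}
\begin{aligned}
\dot{\hat R}&=w\hat R\sk u+O(1),\qquad\dot w=k^\top\sigma,\qquad w\dot u=v,\\
w\dot\Pi&=q_bT-K_\perp^\top SK_\perp-(k^\top\sigma)\Pi-uv^\top\Pi-\Pi vu^\top+O(1/w),\\
\dot n&=(X\sigma)\times n+\hat R(\omega\times u)+O(1/w),\\
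\dot X&=F_\sigma X+XF_\sigma^\top+nk^\top+kn^\top+\hat RK_\perp^\top+K_\perp\hat R^\top+q_aI-XSX,\\
\dot k&=(F_\sigma-XS)k+pn+\hat Rg+O(1/w),\\
\dot p&=q_b-k^\top Sk+O(1/w),\\
\dot L&=(F_\sigma-XS)K_\perp+ng^\top-\big(\sk{X\sigma}\hat R+\hat R\sk\omega\big)Z+O(1/w),\\
\dot g&=-K_\perp^\top Sk+\Pi v+O(1/w).
\end{aligned}
\end{equation}
In deriving these we used $Y\dot u=\Pi v+O(1/w)$ and $\dot Z=O(1/w)$. The only term of size $w$ in $\dot K$, namely $w\hat R\Pi$, cancels against $\dot{\hat R}Z$ in the equation for $L$.

When we speak of eigenvalues or increments of $\Pi$, we regard it as a $2\times2$ matrix in an orthonormal frame of $u^\perp$ that is parallel transported along $u(t)$. In this frame the terms $uv^\top\Pi$ and $\Pi vu^\top$ drop out.

\emph{Step 2: averaging over the spin.} Let $\av\cdot$ denote the mean over the circle $\hat Re^{\phi\sk u}$, $0\le\phi\le2\pi$. Then $\av{\hat R}=nu^\top$, and
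\[
\bar\sigma:=\av\sigma=n\times ARu,\qquad\av{\hat R^\top\sigma}=(R^\top An)\times u,\qquad \bar v:=\av v=L^\top\bar\sigma+\Pi R^\top An .
\]
The means of $\hat Rg$, $\hat R(\omega\times u)$, $\hat RZ$ and $\hat RL^\top$ vanish. So does the mean of $\hat R(Z+Z^\top)\hat R^\top$, because $Z+Z^\top$ is traceless and annihilates $u$.

Freeze $u$ and $\Pi$, and put $m(t)=A\Gamma(\varepsilon t)u$. The averaged equations for $z$ form a closed system:
\begin{equation}\label{zavg}
\begin{gathered}
\dot n=(X\bar\sigma)\times n,\qquad\bar\sigma=n\times m,\qquad
P_4=\begin{bmatrix}X&k\\k^\top&p\end{bmatrix},\qquad F_4=\begin{bmatrix}\nu\sk{X\bar\sigma}&n\\0&0\end{bmatrix},\\
\dot P_4=F_4P_4+P_4F_4^\top+\diag(q_aI,q_b)-P_4\,\diag(S,0)\,P_4 .
\end{gathered}
\end{equation}
The averaged equation for $\ell$ is linear:
\begin{equation}\label{lavg}
\dot\ell=\big(F_4-P_4\,\diag(S,0)\big)\ell+\begin{bmatrix}0\\\bar\sigma^\top L\Pi\end{bmatrix}+B\Pi ,
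\end{equation}
where $B$ does not depend on $\ell$ and is bounded when $z$ and $\Pi$ are.

To justify the averaging, let $\varphi$ be any right-hand side in \eqref{exact} other than the first, without its $O(1/w)$ term. Let $\chi$ be the zero-mean primitive of $\varphi-\av\varphi$ with respect to $\phi$. All arguments of $\chi$ other than $\hat R$ have bounded derivatives, so
\[
\frac{d}{dt}\frac{\chi}{w}=\varphi-\av\varphi+O(1/w).
\]
Fix $\varepsilon$, and let $w_0=w(0)\to\infty$. Gronwall's inequality shows that $(z,\ell)$ stays within $O_\varepsilon(1/w_0)$ of the solution of \eqref{zavg}--\eqref{lavg} on the period $[0,1/\varepsilon]$. This is uniform over compact sets of initial data whose averaged solutions exist on that interval. The increments over the period are, up to errors $O_\varepsilon(1/w_0)$,
\begin{equation}\label{incr}
\Delta w=\int k^\top\bar\sigma\,dt,\qquad w_0\Delta u=\int\bar v\,dt,\qquad
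w_0\Delta\Pi=\int\big(q_bI-\av{K_\perp^\top SK_\perp}-(k^\top\bar\sigma)\Pi\big)dt ,
\end{equation}
with the integrals taken along the averaged solution. In Steps 3 and 4 we study that solution. Constants in $O(\varepsilon)$ are independent of $\varepsilon$ and $w_0$.

\emph{Step 3: the gain in $w$.} For constant $m$, system \eqref{zavg} has the equilibrium $z_*(m)$ given by $n=m/\|m\|$ and \eqref{are}. Its linearization is block triangular. The $n$ block is $-\|m\|\sk n^\top X\sk n$, which is negative definite on $n^\perp$. The $P_4$ block is Hurwitz by Lemma~\ref{lem:ric}.

Let $z_u(s)=z_*(A\Gamma(s)u)$. By Lemma~\ref{lem:slow}(i), there is $C_1$ such that, for small $\varepsilon$, the bound $\|z(0)-z_u(0)\|\le C_1\varepsilon$ implies
\begin{equation}\label{ztrack}
\|z(t)-z_u(\varepsilon t)\|=O(\varepsilon)\ \text{ on }[0,1/\varepsilon],\qquad\|z(1/\varepsilon)-z_u(0)\|\le C_1\varepsilon/2 .
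\end{equation}
Then $\bar\sigma$ and $\dot n$ are $O(\varepsilon)$. Since $\bar\sigma\perp n$, we have $\bar\sigma=\Xi(n,X)\dot n$, and so $k^\top\bar\sigma=\alpha_n(\dot n)+O(\varepsilon^2)$. The curves $n(t)$ and $n_u(\varepsilon t)$ have bounded length and are $O(\varepsilon)$ apart. An integration by parts shows that the integrals of $\alpha$ along them differ by $O(\varepsilon)$. Thus
\begin{equation}\label{dw}
\int k^\top\bar\sigma\,dt=J(u)+O(\varepsilon).
\end{equation}

\emph{Step 4: the remaining variables.} Put $\bar\lambda=(2q_b/\lambda_{\min}^S)^{1/2}$ and assume $0\preceq\Pi\preceq\bar\lambda I$. For $\eta>0$ let $\Lambda=\ell(\Pi+\eta I)^{-1}$. By \eqref{lavg} and \eqref{ztrack}, $\Lambda$ obeys a linear equation. Its linear part is within $O(\varepsilon)$ of multiplication by the Hurwitz matrix $F_4-P_4\,\diag(S,0)$ evaluated at $z_u(\varepsilon t)$. Its forcing is $B\Pi(\Pi+\eta I)^{-1}$. Both are bounded independently of $\eta$. Lemma~\ref{lem:slow}(ii) gives
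\begin{equation}\label{Lam}
\|\Lambda(t)\|\le Ce^{-ct}\|\Lambda(0)\|+\Lambda_0/4,
\end{equation}
with $C,c,\Lambda_0$ independent of $\eta$ and of small $\varepsilon$. If $\|\Lambda(0)\|\le\Lambda_0$, then $\|\Lambda(t)\|\le\Lambda_1:=(C+1)\Lambda_0$ throughout, and $\|\Lambda(1/\varepsilon)\|\le\Lambda_0/2$ for small $\varepsilon$. Now fix $\eta$ so that
\[
0<\eta<\max f-f_0,\qquad\lambda_{\max}^S(4\Lambda_1^2+1)\eta^2\le q_b/2 .
\]

Since $\nabla f(u)=T\int_0^1\Gamma^\top An_u\,ds$, we obtain
\begin{equation}\label{df}
\varepsilon\int\nabla f^\top\bar v\,dt=\nabla f^\top\Pi\,\nabla f+O(\varepsilon).
\end{equation}
Next, $\av{K_\perp^\top SK_\perp}=L^\top SL+Z^\top\av{\hat R^\top S\hat R}Z$. Let $e\perp u$ be a unit eigenvector of $\Pi$ with eigenvalue $\lambda$. Then $\|Ze\|=\lambda$ and $\|Le\|\le\Lambda_1(\lambda+\eta)$. If $\mathcal I$ denotes the last integral in \eqref{incr}, it follows that
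\begin{equation}\label{dPi}
q_b-\lambda_{\max}^S\big(\Lambda_1^2(\lambda+\eta)^2+\lambda^2\big)-O(\varepsilon)\ \le\ \varepsilon\,e^\top\mathcal Ie\ \le\ q_b-\lambda_{\min}^S\lambda^2+O(\varepsilon).
\end{equation}

\emph{Step 5: an invariant set.} Let $\mathcal K$ be the compact set of values of $(\hat R,u,\Pi,z,\ell)$ with $\Pi\succeq0$ and
\begin{equation}\label{Kset}
u\in\mathcal U,\qquad f(u)+\lambda_{\min}^\Pi\ge f_0+\eta,\qquad\lambda_{\max}^\Pi\le\bar\lambda,\qquad\|z-z_u(0)\|\le C_1\varepsilon,\qquad\|\Lambda\|\le\Lambda_0 .
\end{equation}
Fix $\varepsilon$ small. We claim that there is $\bar w$ such that a solution starting in $\mathcal K$ with $\cP\succ0$ and $w\ge\bar w$ is again in $\mathcal K$ one period later, with $\Delta w\ge J_0/2$.

The bound on $\Delta w$ follows from \eqref{incr} and \eqref{dw}. The condition $\Pi\succeq0$ persists because $\cP\succ0$ does. The last two conditions in \eqref{Kset} hold with a margin by Steps 3 and 4, since $u$ and $\Pi$ move by only $O_\varepsilon(1/w_0)$. For the first three, consider the limits as $w_0\to\infty$ of the increments multiplied by $\varepsilon w_0$. By \eqref{df} and \eqref{dPi}, they point strictly inward wherever a condition holds with equality:
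\begin{itemize}
\item If $f(u)=f_0$, then $\lambda_{\min}^\Pi\ge\eta$. The limit for $f$ is at least $\eta\|\nabla f\|^2-O(\varepsilon)>0$.
\item If $f(u)+\lambda_{\min}^\Pi=f_0+\eta$, then $\lambda_{\min}^\Pi\le\eta$. For every unit eigenvector $e$ of $\lambda_{\min}^\Pi$, the limit for $f+e^\top\Pi e$ is at least $q_b/2-O(\varepsilon)>0$.
\item If $\lambda_{\max}^\Pi=\bar\lambda$, then for every unit eigenvector $e$ of $\lambda_{\max}^\Pi$, the limit for $e^\top\Pi e$ is at most $-q_b+O(\varepsilon)<0$.
\end{itemize}
Suppose one of these conditions were violated after one period along a sequence of states in $\mathcal K$ with $w_0\to\infty$. For an eigenvalue condition, choose unit vectors $e$ that witness the violation. Pass to a subsequence along which the states and the vectors converge. The increments tend to zero, so the limit state satisfies the condition with equality, and the limit vector is a corresponding eigenvector. Every increment along the sequence points outward, which contradicts the list above. This proves the claim.

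\emph{Step 6: entering the set from the given $P(0)$.} Take a maximizer $u_0\in\mathcal U$ of $f$, an attitude $\hat R(0)$ with $\hat R(0)u_0=n_{u_0}(0)$, and $\beta(0)=w_0u_0$. Then $z(0)$ is independent of $w_0$ and has $P_4(0)\succ0$. Also $\ell(0)$ is bounded and $\Pi(0)=O(1/w_0)$.

For constant $m=m(0)$, the solution of \eqref{zavg} keeps $n$ fixed and converges to $z_*(m)$, by Lemma~\ref{lem:ric}. Hence, for small $\varepsilon$, the averaged solution enters any prescribed neighborhood of $z_{u_0}(\varepsilon t)$ at a time independent of $\varepsilon$. Up to that time $\Lambda$ is bounded independently of $\varepsilon$. Lemma~\ref{lem:slow} then gives $\|z-z_{u_0}(0)\|\le C_1\varepsilon/2$ and, as in \eqref{Lam}, $\|\Lambda\|\le\Lambda_0/2$ at time $1/\varepsilon$.

Since $f(u_0)>f_0+\eta$, for large $w_0$ the true solution satisfies all of \eqref{Kset} strictly at time $1/\varepsilon$, with $w>\bar w$. By continuity, the same holds for an open set of initial estimates.

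For these solutions, Step 5 gives $\liminf w(t)/t\ge\varepsilon J_0/2$. Finally, on an interval of length $2\pi/w$, the error $\tilde R$ stays within $O(1/w)$ of a full turn $\hat Re^{\phi\sk u}R^\top$, $0\le\phi\le2\pi$. The quaternion of this curve changes sign over the turn, so its scalar part vanishes somewhere. Hence $\limsup|\tilde R|_I=1$.
\end{proof}

It remains to verify the hypothesis of Theorem~\ref{th:div}. The following lemma is proved in Appendix~\ref{app:curv}.

\begin{lemma}\label{lem:curv}
Let $\kappa=\sqrt{q_b/s_3}$ and $\xi_3=\sqrt{s_3(q_a+2\kappa)}$. For $j=1,2$, let $\xi_j=\sqrt{q_as_j}$ and $d_j=\xi_j+\xi_3+s_3\kappa/\xi_j$. Then, at $n=e_3$,
\[
d\alpha=\kappa\Big(\frac{s_1-s_3}{d_1}+\frac{s_2-s_3}{d_2}\Big)dn_1\wedge dn_2 .
\]
\end{lemma}

\begin{cor}\label{cor}
For all $q_a,q_b>0$, the conclusion of Theorem~\ref{th:div} holds in each of the following cases.
\begin{itemize}
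\item[(i)] \emph{Small motions.} The largest eigenvalue of $A\succ0$ is simple, say $a_3>\max(a_1,a_2)$. The path is $\Gamma(s)=e^{r\sk{x(s)}}$, where $x$ is any smooth $1$-periodic curve with $\oint x_1\,dx_2\ne0$ and $r>0$ is sufficiently small.
\item[(ii)] \emph{Uniform rotation.} The path is $\Gamma(s)=e^{2\pi s\sk{e_3}}$, and $A=\diag(7,1,a)$ with $a<5$ sufficiently close to $5$.
\end{itemize}
\end{cor}

\begin{proof}
(i) As $r\to0$, $f(u)\to\|Au\|$ uniformly, so the maximizers of $f$ tend to $\pm e_3$. By Stokes' theorem, $J(u)/r^2$ converges uniformly in $u$ to a continuous function. At $u=e_3$,
\[
n_u=e_3+r\,(a_1x_2,\,-a_2x_1,\,0)^\top/a_3+O(r^2).
\]
By Lemma~\ref{lem:curv}, the limit at $e_3$ is therefore
\[
\kappa\Big(\frac{a_3-a_1}{d_1}+\frac{a_3-a_2}{d_2}\Big)\frac{a_1a_2}{a_3^2}\oint x_1\,dx_2\ne0 .
\]
Hence $J\neq0$ at all maximizers for small $r$.

(ii) With $\tau=u_1^2+u_2^2$,
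\[
f=\int_0^1\big(a^2(1-\tau)+\tau(49\cos^22\pi s+\sin^22\pi s)\big)^{1/2}ds .
\]
This function is strictly concave in $\tau$, with slope $(25-a^2)/(2a)$ at $\tau=0$. Its maximizing $\tau$ is thus positive for $a<5$ and tends to $0$ as $a\uparrow5$. For a maximizer $u$, the curve $n_u$ is then a small simple loop around $\pm e_3$.

For $a=5$ we have $(s_1,s_2,s_3)=(6,12,8)$ and $d_2\le\sqrt2\,d_1$. The bracket in Lemma~\ref{lem:curv} is $-2/d_1+4/d_2>0$. By continuity, $d\alpha$ has a constant sign inside the loop for $a$ near $5$, so $J(u)\ne0$.
\end{proof}

The hypothesis of Theorem~\ref{th:div} is open in $A$, in $(q_a,q_b)$, and in $\Gamma$ for the $C^1$ topology, so neither example is exceptional. The mechanism is absent from the complementary filter. There $k=k_In$ is orthogonal to $\bar\sigma$, and the drift \eqref{dw} vanishes. In the MEKF, unequal measurement weights tilt $k$ away from $n$, and the motion of the body pumps the bias error.

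\section{A convergent filter with the same state}

The matrix $\cF$ in \eqref{ric} describes the error dynamics correctly only near $\tilde R=I$. We replace it by a matrix that describes them exactly. Evaluating the model on measured or exogenous signals is an established idea \cite{MXKF,Chang}, and globally convergent observers with additional states are known \cite{CL,MXKF}. The point here is that Rodrigues coordinates make additional states unnecessary.

Let $R_y$ be the solution of Wahba's problem for the pairs $(y_i,r_i)$ with weights $\rho_i$ \cite{SVD}. For exact data, $R_y=R$. Put $\zeta=2\mathcal Z(\hat RR_y^\top)$, let $\cP$ have blocks $X,K,Y$ as before, and consider
\begin{equation}\label{fix}
\left\{\begin{aligned}
\dot{\hat R}&=\hat R\sk{\omega_y-\hat b}-\sk{D(\zeta)^{-\top}XS\zeta}\hat R,\qquad\dot{\hat b}=K^\top S\zeta,\\
\dot\cP&=\cF\cP+\cP\cF^\top+\cQ-\cP\,\diag(S,0)\,\cP,\qquad
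\cF=\begin{bmatrix}0&D(\zeta)R_y\\0&0\end{bmatrix},\quad\cQ=\diag(\hat RQ_a\hat R^\top,Q_b).
\end{aligned}\right.
\end{equation}
The innovation $\sum_i\rho_i(\hat Ry_i)\times r_i$ of the MEKF vanishes at $\hat R=R_y$. It equals $-S\zeta$ up to second-order terms in the attitude error and the measurement noise. At zero error, the Riccati equations \eqref{fix} and \eqref{ric} coincide. The two filters therefore have the same linearized error dynamics, including their response to noise.

\begin{theorem}\label{th:fix}
Let $\omega$ be continuous and bounded, and let $Q_a,Q_b,\cP(0)\succ0$ be arbitrary. For every $\hat b(0)$ and every $\hat R(0)$ with $|\tilde R(0)|_I<1$, the solution of \eqref{plant} and \eqref{fix} exists for all $t\ge0$. The matrix $\cP$ is bounded, and $(\zeta,\beta)\to0$ exponentially.
\end{theorem}

\begin{proof}
We have $\dot{\tilde R}=\tilde R\sk{R\beta}-\sk{D^{-\top}XS\zeta}\tilde R$. By \eqref{rod}, the vector $x=(\zeta,\beta)$ satisfies exactly
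\[
\dot x=\big(\cF-\cP\,\diag(S,0)\big)x .
\]
On the maximal interval of existence, $\cP\succ0$, and $V=x^\top\cP^{-1}x$ obeys
\begin{equation}\label{V}
\dot V=-\zeta^\top S\zeta-x^\top\cP^{-1}\cQ\cP^{-1}x .
\end{equation}
In particular, $\int\|\zeta\|^2dt\le V(0)/\lambda_{\min}^S$.

To bound $\cP$, let
\[
\cA=\begin{bmatrix}-I&D(\zeta)R\\-R^\top&0\end{bmatrix},\qquad G=\begin{bmatrix}I\\R^\top\end{bmatrix}.
\]
Completing the square in the Riccati equation gives
\begin{equation}\label{cmp}
\dot\cP\preceq\cA\cP+\cP\cA^\top+\cQ+GS^{-1}G^\top .
\end{equation}
Consider $\dot y=\cA y$, with $y=(y',y'')$, and let $U=\|y\|^2-2h\,y'^\top Ry''$. If $D$ is replaced by $I$, then
\[
\dot U=-2(1-h)\|y'\|^2-2h\|y''\|^2+2h\,y'^\top R(y''-\omega\times y'')\le-2cU
\]
for suitable small $h,c>0$, because $\omega$ is bounded. In general, $\|D(\zeta)-I\|\le\|\zeta\|/2+\|\zeta\|^2/4$. Young's inequality then gives $\dot U\le(-c+C\|\zeta\|^2)U$ for some constant $C$.

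Since $\|\zeta\|^2$ is integrable, the transition matrix of $\cA$ decays exponentially, uniformly in the starting time. By \eqref{cmp}, $\cP\preceq\bar pI$ for some constant $\bar p$. Hence $\|x\|^2\le\bar pV\le\bar pV(0)$. The error thus stays away from $|\tilde R|_I=1$, and the solution is global. With $q=\min(\lambda_{\min}^{Q_a},\lambda_{\min}^{Q_b})$, equation \eqref{V} gives $\dot V\le-(q/\bar p)V$. Therefore $\|x(t)\|^2\le\bar pV(0)e^{-qt/\bar p}$.
\end{proof}

Filter \eqref{fix} is singular at an error of $180^\circ$, but exact solutions never reach that set. With the initialization $\hat R(0)=R_y(0)$, it converges for every true attitude and every bias.

\section{Conclusion}

The almost global convergence enjoyed by the complementary filter, and by the MEKF without bias states or with frozen gains, does not extend to the full MEKF. Every tuning has a stable false lock under a suitable coning motion. With isotropic gyro weights and generic spanning references, arbitrarily slow motion can make the bias estimate diverge. Writing the Riccati equation for the exact Rodrigues error model restores convergence and leaves the local behavior unchanged.

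The negative results concern continuous time and initial bias errors that are large compared with the filter bandwidth and with the prior uncertainty in $P_b(0)$. We have not computed the thresholds. Three questions remain open: convergence for a body exactly at rest, convergence for slow motion with only two references, and convergence of equivariant filters that transport the bias error with the attitude correction.

\appendices
\section{Proofs of Lemmas \ref{lem:ric}--\ref{lem:slow}}\label{app:lem}

\emph{Lemma~\ref{lem:ric}.} Existence, uniqueness and attraction are classical \cite{KS}. The last claim is the gain margin of optimal filters, dual to that in \cite{SA}. It follows from Lyapunov's theorem and the identity
\[
(\cF-\cP_*\mathcal W')\cP_*+\cP_*(\cF-\cP_*\mathcal W')^\top=-\cQ-\cP_*(2\mathcal W'-\mathcal W)\cP_*\prec0 .
\]
In particular, $\cA=\cF-\cP_*\mathcal W$ is Hurwitz, and so is the linearization $\Delta\mapsto\cA\Delta+\Delta\cA^\top$. Smoothness follows from the implicit function theorem.

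\emph{Lemma~\ref{lem:avg}} (cf.\ \cite[Sec.~10.4]{Khalil}). Work in a chart around $x_*$. Let $\bar\varphi$ be the mean of $\varphi$, and let $\chi$ be a periodic primitive of $\varphi-\bar\varphi$. The substitution $x=y+\chi(\Omega t,y)/\Omega$ gives $\dot y=\bar\varphi(y)+O(1/\Omega)$, with the error measured in $C^1$. Choose a quadratic norm and a closed ball around $x_*$ on which $\bar\varphi$ is contracting. For large $\Omega$, the ball is invariant and the period map is a contraction of it. Its fixed point gives the periodic solution. The averaged solutions starting in $\mathcal O$ all enter the ball of half the radius by a common time. Averaging on that finite interval shows that the true solutions enter the ball.

\emph{Lemma~\ref{lem:slow}} (cf.\ \cite[Sec.~9.6]{Khalil}). Let $G(m)\succ0$ solve $G\cA_*+\cA_*^\top G=-I$, where in (i) we take $\cA_*$ to be the linearization at $z_*(m)$. The matrices $G$ and $G^{-1}$ are bounded, and $\dot G=O(\varepsilon)$. In (i), put $y=z-z_*(m)$, read in a smooth family of charts if $z$ lies on a manifold. For small $\|y\|$ and $\varepsilon$,
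\[
\frac d{dt}\,y^\top Gy\le-\tfrac12\|y\|^2+C'\varepsilon\|y\| .
\]
In (ii), the solutions of $\dot y=\cA(t)y$ satisfy the same inequality without the last term. Both claims follow by comparison.

\section{Proof of Lemma \ref{lem:curv}}\label{app:curv}

At $n=e_3$, the solution of \eqref{are} is $X=\diag(x_1,x_2,x_3)$ with $x_j=\xi_j/s_j$, together with $k=\kappa e_3$ and $p=\xi_3\kappa$. Note that $x_j=q_a/\xi_j$ for $j=1,2$.

Expand to first order in $(n_1,n_2)$. For $j=1,2$, the $(j,3)$ entry of the first equation in \eqref{are} and the $j$th entry of the second give
\[
(\xi_j+\xi_3)X_{j3}=\kappa n_j+k_j,\qquad\xi_jk_j+s_3\kappa X_{j3}=\xi_3\kappa n_j .
\]
Eliminate $X_{j3}$ and use $\xi_3^2-2s_3\kappa-\xi_j^2=q_a(s_3-s_j)$. This yields
\[
k_j-\kappa n_j=-\kappa\,x_j\,\frac{s_j-s_3}{d_j}\,n_j+O(n_1^2+n_2^2).
\]
At $n=e_3$, the solution of $(X\sigma)\times n=\dot n$ with $\sigma\perp n$ is $\sigma=(-\dot n_2/x_1,\ \dot n_1/x_2,\ 0)^\top$. Since $\sigma\perp n$ everywhere, we may replace $k$ by $k-\kappa n$ in \eqref{alpha}, and this vector vanishes at $e_3$. Hence, up to terms whose coefficients are quadratic in $(n_1,n_2)$,
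\[
\alpha=\kappa\Big(\frac{s_1-s_3}{d_1}\,n_1\,dn_2-\frac{s_2-s_3}{d_2}\,n_2\,dn_1\Big).
\]
Taking the exterior derivative proves the lemma.

\end{document}
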